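\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\pf}{\noindent{\it Proof:} }
\newcommand{\eop}{\hfill$\blacksquare$\medskip}

\begin{document}

\begin{center}
{\Large\bf The Mixed Difference Body Inequality\\[1mm]
for a Bounded Number of Convex Bodies}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}\footnotesize
{\bf Abstract.} The mixed difference body conjecture asserts that the Rogers--Shephard inequality extends, with the same constant, from volumes to mixed volumes. We prove it for any fixed number of convex bodies, taken with arbitrary multiplicities, in all sufficiently high dimensions. Equality holds only for homothetic simplices.
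\end{quote}

\section{Introduction and Statement of Main Results}

We write $\mathcal{K}^n$ for the set of convex bodies in $\R^n$, by which we mean compact convex sets with interior points. The difference body of a compact convex set $K$ is $DK=K+(-K)$. Rogers and Shephard \cite{RS} proved that every $K\in\mathcal{K}^n$ satisfies
\begin{equation}\label{RS}
V(DK)\le\binom{2n}{n}V(K),
\end{equation}
and that equality characterizes simplices.

Since $D$ is Minkowski additive, both sides of (\ref{RS}) can be polarized. The {\it mixed difference body conjecture}, which goes back to Godbersen \cite{G} (see \cite{S09} and \cite[Section 10.1]{S14}), states that
\begin{equation}\label{conj}
V(DK_1,\ldots,DK_n)\le\binom{2n}{n}V(K_1,\ldots,K_n).
\end{equation}
For $n\le3$ it follows from the inequality $V(-K_1,K_2,\ldots,K_n)\le nV(K_1,\ldots,K_n)$, see Schneider \cite{S09}.

A better known conjecture of Godbersen concerns a single body. It says that $V(K[j],-K[n-j])\le\binom nj V(K)$, where $K[j]$ stands for $j$ copies of $K$. This was recently proved by Kotrbat\'y and Mouamine \cite{KM}, who applied the monotonicity of mixed volumes in $\R^{2n}$. The equality cases were completed in \cite{FPS} and \cite{FKMW}, and related sharp inequalities for two and three bodies appear in \cite{New}.

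We prove (\ref{conj}), with its equality cases, whenever the dimension is large in terms of the number of different bodies. Nothing is assumed about the bodies or about how often each of them occurs.

\begin{thm}\label{main}
For every $d\ge1$ there is a number $n(d)$ with the following property. If $n\ge n(d)$, if $K_0,\ldots,K_d\in\mathcal{K}^n$, and if $a_0,\ldots,a_d$ are positive integers with sum $n$, then
\[
V(DK_0[a_0],\ldots,DK_d[a_d])\le\binom{2n}{n}V(K_0[a_0],\ldots,K_d[a_d]).
\]
Equality holds if and only if $K_0,\ldots,K_d$ are homothetic simplices.
\end{thm}

We take $n(d)$ to be nondecreasing. Continuity and multilinearity then give the following consequence, in which all $n$ bodies may be different.

\begin{cor}
If $n\ge n(d)$ and $M_0,\ldots,M_d\subseteq\R^n$ are compact convex sets, then every coefficient of the polynomial
\[
\binom{2n}{n}V(\lambda_0M_0+\cdots+\lambda_dM_d)-V(D(\lambda_0M_0+\cdots+\lambda_dM_d))
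\]
is nonnegative. Consequently, (\ref{conj}) holds for any $n$ Minkowski combinations of $M_0,\ldots,M_d$.
\end{cor}

Theorem \ref{main} is deduced from a statement in which difference bodies do not occur. Let $\M$ be the set of vectors $s=(s_0,\ldots,s_d)$ of nonnegative integers with sum $n$. For $s,a,m\in\M$ put
\begin{gather*}
v(s)=V(K_0[s_0],\ldots,K_d[s_d]),\\
U(a,m)=\binom{2n}{n}^{-1}\sum_{\substack{s,s'\in\M\\ s+s'=a+m}}\ \prod_{i=0}^d\binom{a_i+m_i}{s_i}\,v(s)v(s').
\end{gather*}
The embedding used in \cite{KM} shows that the inequality of Theorem \ref{main} holds as soon as $U(a,m)\le v(a)v(m)$ for a single $m$. For two bodies one can take $m=a$, because then $v(s)v(s')\le v(a)^2$ by the Aleksandrov--Fenchel inequality. For three bodies this termwise estimate is false. Indeed, if $K_1,K_2$ are discs in complementary planes of $\R^4$ and $K_0=K_1+K_2$, then $v(4,0,0)v(0,2,2)=\frac32v(2,1,1)^2$. We show that in high dimensions a suitable $m$ exists nevertheless.

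\begin{thm}\label{choice}
For every $d\ge1$ there is a number $n(d)$ with the following property. If $n\ge n(d)$, if $K_0,\ldots,K_d\in\mathcal{K}^n$ are not all homothetic, and if $a\in\M$ has positive entries, then $U(a,m)<v(a)v(m)$ for some $m\in\M$.
\end{thm}

The proof is by contradiction and consists of two passages to the limit. The first, in Section 4, shows that along a sequence of counterexamples $\log v$ is almost affine near $a$. The second, in Section 5, magnifies the remaining deviation from an affine function and shows that it is affine as well. This argument gives no explicit value of $n(d)$, and it does not settle (\ref{conj}) for $n$ unrelated bodies.

\section{Mixed Volumes and Their Generating Polynomials}

The facts on mixed volumes used below can be found in \cite[Chapters 5 and 7]{S14}. Mixed volumes of compact convex sets are symmetric, multilinear, monotone and continuous, and they are invariant under linear maps of determinant $\pm1$.

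We call a nonnegative sequence $(u_j)$ log-concave if $u_ju_l\ge u_{j-1}u_{l+1}$ for $j\le l$. By the Aleksandrov--Fenchel inequality, $j\mapsto V(A[j],B[k-j],\mathbf{C})$ is such a sequence for every tuple $\mathbf{C}$ of compact convex sets. By the general Brunn--Minkowski theorem, $A\mapsto V(A[k],\mathbf{C})^{1/k}$ is concave.

If $A_1,\ldots,A_n\subseteq\R^n$ and $C_1,\ldots,C_n\subseteq\R^n\times\R^n$ are compact convex sets and $\pi$ is the projection onto the second factor, then by \cite[Theorem 5.3.1]{S14}
\begin{multline}\label{proj}
\binom{2n}{n}V(A_1\times\{0\},\ldots,A_n\times\{0\},C_1,\ldots,C_n)\\
=V(A_1,\ldots,A_n)V(\pi C_1,\ldots,\pi C_n).
\end{multline}

Let $\N=\{0,1,\ldots\}$. We use multi-index notation, write $|s|$ for the sum of the coordinates, and write $\|\cdot\|$ for the Euclidean norm. From now on $s\in\M$ is identified with $(s_1,\ldots,s_d)\in\N^d$, so that $s_0=n-|s|$. The function $v$ is positive on $\M$, and we extend it by zero to $\mathbb{Z}^d$. By dilating the bodies we can add any affine function to $\log v$. If $\log v$ is affine on $\M$, then the bodies are homothetic, by the equality case of Minkowski's first inequality.

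\begin{defi}
A polynomial $F(t_1,\ldots,t_r)$ is called geometric if it is a limit of polynomials of bounded degree which, for $t\ge0$, have the form
\[
c\,V\big((C_0+t_1C_1+\cdots+t_rC_r)[k],\mathbf{C}\big)
\]
with $c\ge0$ and compact convex sets in some Euclidean space.
\end{defi}

This class is closed under derivatives in directions with nonnegative coordinates, and under fixing some of the variables at nonnegative values. The two inequalities quoted above show that a geometric polynomial $F$ has the following properties on $[0,\infty)^r$:
\begin{enumerate}
\item[(a)] $F$ is log-concave.
\item[(b)] $(\partial_i\partial_jF)^2\ge\partial_i^2F\,\partial_j^2F$.
\item[(c)] The sequence $j\mapsto\partial_i^jF(t)$ is log-concave.
\end{enumerate}
These properties are familiar from the theory of strongly log-concave and Lorentzian polynomials \cite{Gu,BH}.

\begin{lem}\label{gen}
Let $f(t)=\sum_{s\in\N^d}v(s)t^s/s!$. Then $f(t)$ and $f(t)f(t')$ are geometric polynomials in $d$ and $2d$ variables, respectively.
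\end{lem}
\pf For a positive integer $N$ consider the iterated pyramid
\[
C=\{(x,y)\in\R^n\times[0,\infty)^N:\ |y|\le N,\ x\in(N-|y|)K_0\}.
\]
By Fubini's theorem, the volume of $C(t)=C+\sum_{i=1}^d t_i(K_i\times\{0\})$ is
\[
n!\sum_{s\in\M}v(s)\frac{t^s}{s!}\frac{N^{N+s_0}}{(N+s_0)!}.
\]
After division by $n!N^N/N!$ this tends to $f(t)$ as $N\to\infty$. For the second assertion use $C(t)\times C(t')$. \eop

\begin{lem}\label{hodge}
Let $F$ be geometric and put $q(s)=\partial^sF(0)$. If $q(s)$ and all $q(s+e_i)$ are positive, then the matrix with entries
\[
Q_{ij}=1-\frac{q(s)q(s+e_i+e_j)}{q(s+e_i)q(s+e_j)}
\]
is positive semidefinite.
\end{lem}
\pf The Hessian of $-\log\partial^sF$ at $0$ has the entries $Q_{ij}\,q(s+e_i)q(s+e_j)/q(s)^2$. Now apply (a). \eop

The next inequality is due to Gurvits \cite{Gu}. We include its short proof.

\begin{lem}\label{gurvits}
If $F$ is geometric and $b_1,\ldots,b_r$ are positive integers, then
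\[
\partial^bF(0)\ge\inf_{t>0}F(t)\prod_{i=1}^r\Big(\frac{b_i}{e\,t_i}\Big)^{b_i}.
\]
\end{lem}
\pf Let $r=1$ and $F(t)=\sum u_jt^j/j!$. If $u_b=0$, then by (c) all nonzero terms lie on one side of $b$, and the infimum is $0$. Otherwise (c) gives a $\lambda>0$ with $u_j\le u_b\lambda^{j-b}$ for all $j$, and at $t=b/\lambda$ we get $F(t)\le u_b(et/b)^b$. For general $r$, apply this in the last variable and then use induction for the geometric polynomial $\partial_r^{b_r}F|_{t_r=0}$. \eop

\section{Difference Bodies and Random Splittings}

Fix $a\in\M$ with $a_0,\ldots,a_d\ge1$. For $m\in\M$ take $2n$ objects, of which $a_i+m_i$ have type $i$, and divide them uniformly at random into a first and a second group of $n$ objects. Let $S,S'\in\M$ count the types in the two groups. We denote the corresponding probability and expectation by $\PP_m$ and $\E_m$, so that
\[
U(a,m)=\E_m[v(S)v(S')].
\]
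Let $\QQ_m$ be the probability measure with density $v(S)v(S')/U(a,m)$ with respect to $\PP_m$.

The first lemma is the multilinear form of the proof of (\ref{RS}) given in \cite{KM}.

\begin{lem}\label{KM}
For every $m\in\M$,
\[
V(DK_0[a_0],\ldots,DK_d[a_d])\,v(m)\le\binom{2n}{n}U(a,m).
\]
\end{lem}
\pf Let $\Delta K=\{(x,x):x\in K\}$. Applying the map $(x,y)\mapsto(x,y-x)$ and then (\ref{proj}), we see that the left side equals
\[
\binom{2n}{n}V\big(\Delta K_0[m_0],\ldots,\Delta K_d[m_d],(K_0\times K_0)[a_0],\ldots,(K_d\times K_d)[a_d]\big).
\]
This does not decrease when each $\Delta K_i$ is replaced by $K_i\times K_i$. Now write $K_i\times K_i=(K_i\times\{0\})+(\{0\}\times K_i)$ and expand. A term vanishes unless exactly $n$ of its entries lie in each factor, and the remaining terms are evaluated by (\ref{proj}). \eop

Although $v(s)v(s')$ need not be largest at the even splitting, this weight always concentrates each single coordinate.

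\begin{lem}\label{conc}
Under $\QQ_m$, the variable $S_i$ has mean $(a_i+m_i)/2$ and variance at most $(a_i+m_i)/4$.
\end{lem}
\pf Put $\mu=a_i+m_i$, and let $\mathbf{C}$ consist of $a_l+m_l$ copies of $K_l\times K_l$ for every $l\ne i$. By the expansion just used, $\QQ_m(S_i=j)$ is proportional to $\binom{\mu}{j}u_j$, where
\[
u_j=V\big((K_i\times\{0\})[j],(\{0\}\times K_i)[\mu-j],\mathbf{C}\big).
\]
This sequence is log-concave, and exchanging the two factors of $\R^{2n}$ gives $u_j=u_{\mu-j}$. Hence $u_j$ is a nonincreasing function of $|j-\mu/2|$. By Chebyshev's association inequality, such a weight does not increase the expectation of $(j-\mu/2)^2$ under the symmetric binomial distribution. \eop

\begin{defi}
We call $a$ critical if $v(a)v(m)\le U(a,m)$ for all $m\in\M$.
\end{defi}

Since $S+S'=a+m$, neither this property nor the measures $\QQ_m$ change when the bodies are dilated. Theorem \ref{choice} says that in high dimensions only homothetic bodies admit a critical $a$. One case is immediate.

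\begin{lem}\label{easy}
If $a$ is critical and $v\le v(a)$, then $v$ is constant on $\M$.
\end{lem}
\pf If $v(m)=v(a)$, then criticality forces $v(s)=v(a)$ for every $s$ with $\PP_m(S=s)>0$. As all $a_i$ are positive, this includes every $s$ obtained from $m$ by changing the type of one object. Such steps lead from $a$ to every point of $\M$. \eop

\section{Critical Multiplicities in High Dimensions}

In this section $d$ is fixed and $n$ tends to infinity along a sequence. For each $n$ we are given $K_0,\ldots,K_d\in\mathcal{K}^n$ and a critical $a$ with positive entries. The dependence on $n$ is mostly suppressed, and we pass to subsequences without comment. We always normalize $v(a)=1$.

We may assume that $a_0$ is the largest entry of $a$ and that $a_i/n\to\theta_i$ for all $i$, so that $\theta_0>0$. We may also assume that $\{1,\ldots,d\}$ is the disjoint union of sets $H$ and $L$, where $a_i\to\infty$ for $i\in H$, while $\alpha=(a_i)_{i\in L}$ does not depend on $n$. Let $h$ be the cardinality of $H$. Either set may be empty. If $h=0$, then $\R^H$ is a point of measure one.

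We write $s=[x,c]$, where $x_i=(s_i-a_i)/\sqrt{a_i}$ for $i\in H$ and $c=(s_i)_{i\in L}$, and we put $v_c(x)=v([x,c])$. Thus $a=[0,\alpha]$. The variable $x$ ranges over a lattice $\Gamma\subseteq\R^H$ whose mesh tends to zero. Let $\omega$ be the measure that gives mass $\prod_{i\in H}a_i^{-1/2}$ to each point of $\Gamma$. If $x$ and $c$ stay bounded, then $s_0\to\infty$, and in particular $[x,c]\in\M$ for large $n$. Our aim is the following result.

\begin{thm}\label{flat}
After suitable dilations of the bodies, $v_c\to1$ uniformly on bounded subsets of $\Gamma$, for every $c\in\N^L$.
\end{thm}

We begin with three observations. For $\nu\in\N^L$ let $\beta_\nu(c)=2^{-|\nu|}\prod_{i\in L}\binom{\nu_i}{c_i}$. If $m=[x,c]$ and $S=[y,k]$, then $S'=[x-y,\alpha+c-k]$. Stirling's formula gives, uniformly for bounded $x,y,c$,
\begin{equation}\label{llt}
\PP_m(S=[y,k])=(1+o(1))\,\omega(\{y\})\,\gamma(y-x/2)\,\beta_{\alpha+c}(k),
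\end{equation}
where $\gamma$ is the centered Gaussian probability density
\[
\gamma(z)=\theta_0^{-1/2}\pi^{-h/2}\exp\Big(-\|z\|^2-\theta_0^{-1}\Big(\sum_{i\in H}\sqrt{\theta_i}\,z_i\Big)^2\Big).
\]

Next, Lemma \ref{conc} gives $\QQ_m(\|y-x/2\|>R)\le h/R^2$ for bounded $x,c$ and large $n$. Criticality therefore implies
\begin{equation}\label{trunc}
(1-h/R^2)\,v_c(x)\le\E_m\big[v(S)v(S')\,;\ \|y-x/2\|\le R\big].
\end{equation}

Finally, let $\psi$ be a function on $\Gamma\cap[-r-1,r+1]^H$ that is concave along coordinate lines, as $\log v_c$ is. For large $n$,
\begin{equation}\label{corner}
\omega(\{\psi<M\})<1/2\quad\mbox{implies}\quad\psi\ge M\mbox{ on }\Gamma\cap[-r,r]^H.
\end{equation}
To see this, choose lattice coordinates $y_i^\pm\in\pm[r,r+1]$ independently and uniformly. The vertices of the box $\prod_i[y_i^-,y_i^+]$ are uniformly distributed in disjoint unit cubes, so with positive probability $\psi\ge M$ at all of them. Then $\psi\ge M$ on the whole box.

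\medskip

To obtain concavity in all directions, we smooth on a scale that is large compared with the mesh but still tends to zero. For $i\in H$ let $b_i=\lceil a_i^{3/4}\rceil$ and $t_i(x)=b_i+\sqrt{a_i}\,x_i$. For a finitely supported function $g\ge0$ on $\Gamma$ define the Poisson average
\[
Tg(x)=e^{-|t(x)|}\sum_{y\in\Gamma,\ t(y)\ge0}g(y)\,\frac{t(x)^{t(y)}}{t(y)!}
\]
if $t(x)\ge0$, and put $Tg(x)=0$ otherwise. Every bounded set lies in the region $t(x)>0$ for large $n$. We use the same notation for the corresponding operator on $\Gamma\times\Gamma$, to which the next lemma applies as well.

\begin{lem}\label{smooth}
Let $E\subseteq\R^H$ be a compact coordinate box, let $\delta>0$, and put $E'=E+[-\delta,\delta]^H$. Then, uniformly in $g$,
\[
\int_Eg\,d\omega\le(1+o(1))\int_{E'}Tg,\qquad
\int_ETg\le\int_{E'}g\,d\omega+o(1)\int_{E'}Tg.
\]
In particular, if the functions $Tg$ are locally uniformly bounded and converge almost everywhere to $g_\infty$, then $g\,d\omega$ converges vaguely to $g_\infty\,dx$.
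\end{lem}
\pf For $y\in\Gamma$ with $N=t(y)\ge0$, let $G_y$ be the random point for which $t(G_y)$ has density $e^{-|t|}t^N/N!$. Then
\[
\int_ETg=\int_{\{t(y)\ge0\}}g(y)\Pr(G_y\in E)\,d\omega(y).
\]
For $y\in E$, the $i$th coordinate of $G_y$ has mean $y_i+o(1)$ and variance $O(b_i/a_i)=o(1)$. This proves the first estimate.

Now let $y\notin E'$. Then some coordinate $y_i$ has distance more than $\delta$ from the $i$th side of $E$. Move $E$ by $\delta/2$ in the $i$th direction towards $y$. The logarithmic derivative of $e^{-t_i}t_i^{N_i}$ is $(N_i-t_i)/t_i$, so this multiplies the density of $G_y$ by at least $\exp(\delta^2a_i/(8b_i))$, which tends to infinity. Hence $\Pr(G_y\in E)\le o(1)\Pr(G_y\in E')$ uniformly in $y\notin E'$, and the second estimate follows. \eop

Put $P_c=Tv_c$ and $p=P_\alpha$. With $f$ from Lemma \ref{gen} and $a_H=(a_i)_{i\in H}$,
\begin{equation}\label{Pc}
P_c(x)=e^{-|t(x)|}F_c(t(x)),\qquad F_c(t)=\big(\partial^{(a_H-b,\,c)}f\big)(t,0).
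\end{equation}
Hence each $P_c$ is log-concave. For $\nu\in\N^L$ with $\nu\le\alpha$ let
\[
B_\nu(x,x')=\sum_{-\nu\le z\le\nu}\beta_{2\nu}(\nu+z)\,P_{\alpha+z}(x)P_{\alpha-z}(x'),\qquad B=B_\alpha.
\]
Up to the factor $e^{-|t(x)|-|t(x')|}$, this is obtained from $f(t)f(t')$ by applying
\[
\prod_{i\in H}(\partial_i\partial_i')^{a_i-b_i}\prod_{i\in L}(\partial_i\partial_i')^{\alpha_i-\nu_i}\Big(\frac{\partial_i+\partial_i'}{2}\Big)^{2\nu_i}
\]
and evaluating at $(t(x),0)$ and $(t(x'),0)$. Thus $B_\nu$ is symmetric and log-concave.

If a geometric polynomial $G(t,t')$ is symmetric in $t$ and $t'$, then (b) gives $\partial_i^2G=(\partial_i')^2G\le\partial_i\partial_i'G$ wherever $t=t'$. Therefore $B_\nu(x,x)$ is nonincreasing in $\nu$. With $\bar x=(x+x')/2$ we obtain
\begin{equation}\label{chain}
B(x,x')\le B(\bar x,\bar x)\le B_\nu(\bar x,\bar x)\le p(\bar x)^2.
\end{equation}
In particular, with $\kappa=4^{|\alpha|}$,
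\begin{equation}\label{term}
P_c(x)P_{2\alpha-c}(x')\le\kappa\,p(\bar x)^2\qquad(0\le c\le2\alpha).
\end{equation}

The point $b$ is interior to the Newton polytope of $F_\alpha$, so $F_\alpha(t)/t^b$ attains its minimum on $(0,\infty)^H$. We dilate the bodies $K_i$, $i\in H$, so that it is attained at $t=b$, and then restore $v(a)=1$ by a common dilation. Now $\nabla p(0)=0$, and log-concavity and Lemma \ref{gurvits} give
\begin{equation}\label{norm}
p\le p(0)\le v(a)=1.
\end{equation}
By (\ref{chain}), also $B\le1$.

\begin{lem}\label{heavy}
The functions $p$ and $B$ tend to $1$ locally uniformly.
\end{lem}
\pf For $h=0$ this follows from (\ref{llt}) and criticality at $m=a$. Let $h\ge1$. By Blaschke's selection theorem applied to level sets, we may assume that $p$ and $B$ converge almost everywhere to log-concave functions $p_\infty$ and $B_\infty$.

We have $B=Tg$ with $g(y,y')=\sum_c\beta_{2\alpha}(c)v_c(y)v_{2\alpha-c}(y')$. If $\chi\ge0$ is bounded and has compact support, then (\ref{llt}) and (\ref{trunc}) yield
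\begin{multline}\label{int}
\Big(1-\frac h{R^2}\Big)\int\chi v_\alpha\,d\omega\\
\le(1+o(1))\iint_{\|y-y'\|\le2R}\chi(y+y')\,\gamma\Big(\frac{y-y'}2\Big)g(y,y')\,d\omega(y)\,d\omega(y').
\end{multline}

We first show that $p_\infty$ is positive on a set of positive measure. Let $J(r)=\int_{[-r,r]^H}p$, which is positive. Since $p$ is nonincreasing along rays from the origin, $J(r)\le r^hJ(1)$ for $r\ge1$. Let $\chi$ be the indicator function of $[-2,2]^H$ and let $R^2=2h$. The second estimate of Lemma \ref{smooth} gives $J(1)\le2\int\chi v_\alpha\,d\omega$ for large $n$. Now we use (\ref{int}), the first estimate of Lemma \ref{smooth}, and the Pr\'ekopa--Leindler inequality applied to (\ref{term}). With $E=[-R-2,R+2]^H$ and a constant $C$ independent of $n$, this gives
\[
J(1)\le C\iint_{E\times E}B\le C\kappa\,J(R+2)^2\le C\kappa(R+2)^{2h}J(1)^2.
\]
So $J(1)$ is bounded away from zero, as claimed.

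Next take $\chi$ continuous in (\ref{int}), let $n\to\infty$ using Lemma \ref{smooth}, and then let $R\to\infty$. Together with (\ref{chain}), this shows that for almost all $x$
\begin{equation}\label{limit}
p_\infty(x)\le\int B_\infty(x/2+z,x/2-z)\gamma(z)\,dz\le p_\infty(x/2)^2.
\end{equation}
Hence $p_\infty(2^{-j}x)\to1$ as $j\to\infty$, for almost all $x$ with $p_\infty(x)>0$. By the first inequality in (\ref{limit}), dominated convergence and a diagonal choice, there are points $x_n\to0$ with
\[
\int B(x_n+z,x_n-z)\gamma(z)\,dz\to1.
\]
As $B$ is log-concave and at most $1$, it follows that $B(x_n+z,x_n-z)\to1$ locally uniformly in $z$.

Fix $u\in\R^H$. For large $n$, each of the points $z=0,2u,\ldots,2\kappa u$ satisfies
\[
P_c(x_n+z)P_{2\alpha-c}(x_n-z)\ge1/2
\]
for some $c\le2\alpha$. There are at most $\kappa$ values of $c$, so one of them serves two of these points. By log-concavity it serves two consecutive ones, say $z$ and $z+2u$. Multiply the two inequalities, exchange the factors $P_{2\alpha-c}$, and apply (\ref{term}). The result is
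\[
1/4\le\kappa^2p(x_n+u)^2p(x_n-u)^2\le\kappa^2p(x_n+u)^2.
\]
Since $u$ is arbitrary, log-concavity gives $p\ge1/(2\kappa)$ on any given compact set for large $n$. So the concave function $\log p_\infty$ is bounded on $\R^H$, and hence constant. Then (\ref{limit}) forces $p_\infty=1$ and $B_\infty=1$. By log-concavity, the convergence is locally uniform. \eop

Dilations of the bodies $K_i$, $i\in L$, followed by the normalization $v(a)=1$, do not change $p$ or $B_\nu$. We use them to arrange $P_{\alpha+e_i}(0)=1$ for all $i\in L$.

\begin{lem}\label{light}
For $0\le c\le2\alpha$, the function $P_c$ tends to $1$ locally uniformly.
\end{lem}
\pf Fix $x$, put $\lambda_i=P_{\alpha+e_i}(x)$, and let $q(z)=\lambda^{-z}P_{\alpha+z}(x)$. The numbers $q(c-\alpha)$ are the derivatives at the origin of a geometric polynomial in the variables indexed by $L$. They are positive for bounded $c$ and large $n$. Thus $q$ is log-concave along coordinate lines, and Lemma \ref{hodge} applies to it. By Lemma \ref{heavy} and (\ref{chain}),
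\begin{equation}\label{avg}
\sum_{-\nu\le z\le\nu}\beta_{2\nu}(\nu+z)\,q(z)q(-z)\to1\qquad(0\le\nu\le\alpha).
\end{equation}

We show by induction on $|\nu|$ that $q\to1$ on the box $-\nu\le z\le\nu$. The case $\nu=0$ is clear. In the inductive step, all points of the box except its vertices are covered by the hypothesis. In view of (\ref{avg}), it suffices to show that $\limsup q(z)\le1$ at each vertex $z$.

If $\nu=e_i$, then $q(e_i)=1$ and $q(-e_i)\le q(0)^2$. If some $\nu_i\ge2$, we use log-concavity along the edge in direction $e_i$ that ends at $z$. In the remaining case $\nu\in\{0,1\}^L$ and $|\nu|\ge2$.

Suppose first that $z_i=1$ and $z_j=-1$ for some $i,j$, and apply Lemma \ref{hodge} at the point $z'=z-e_i$. None of $z'$, $z'+e_j$, $z'+2e_j$, $z+e_j$ is a vertex. Hence $Q_{jj}\to0$, and since $Q_{ij}^2\le Q_{ii}Q_{jj}\le Q_{jj}$,
\[
\frac{q(z')q(z+e_j)}{q(z)q(z'+e_j)}\to1.
\]
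Thus $q(z)\to1$. If instead all nonzero coordinates of $z$ have the same sign, then an edge joins $z$ to a vertex of the kind just treated, and we use log-concavity along this edge. This completes the induction.

For $x=0$ we have $\lambda_i=1$, so $P_c(0)\to1$ for $0\le c\le2\alpha$. For general $x$ it follows that
\[
B(x,0)=(1+o(1))\prod_{i\in L}\Big(\frac{\lambda_i^{1/2}+\lambda_i^{-1/2}}2\Big)^{2\alpha_i}.
\]
The left side tends to $1$, so $\lambda_i\to1$ for all $i$, and $P_c(x)\to1$. By log-concavity, the convergence is locally uniform. \eop

\noindent{\it Proof of Theorem \ref{flat}:} Let first $c\le2\alpha$. Let $y\in\Gamma$ stay bounded and put $N=t(y)$. By Lemma \ref{gurvits} and (\ref{Pc}),
\[
v_c(y)\ge\inf_{t(x)>0}P_c(x)e^{I(x)},\qquad I(x)=\sum_{i\in H}\Big(t_i(x)-N_i-N_i\log\frac{t_i(x)}{N_i}\Big).
\]
The function $P_ce^I$ is a constant multiple of $F_c(t)/t^N$, and so it is convex in the variables $\log t_i$. We have $I\ge0$ and $I(y)=0$, and $I\to\infty$ uniformly on the boundary of $y+[-1,1]^H$, because $a_i/b_i\to\infty$. By Lemma \ref{light}, the infimum is therefore attained in this cube, and $v_c(y)\ge1-o(1)$.

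Suppose that $v_c(y_n)\ge1+\varepsilon$ along a bounded sequence $y_n$. The lower bound just proved and concavity along coordinate lines give
\[
\log v_c\ge2^{-h}\log(1+\varepsilon)-o(1)\qquad\mbox{on }\Gamma\cap(y_n+[0,1/2]^H).
\]
This is impossible, since $v_c\,d\omega$ converges vaguely to Lebesgue measure by Lemmas \ref{smooth} and \ref{light}. So the assertion holds for $c\le2\alpha$.

Now suppose that it holds for all $c\le\nu$, where $\nu\ge2\alpha$, and let $i\in L$. Log-concavity in $c_i$ gives $v_c\le1+o(1)$ locally uniformly for all $c\le\nu+e_i$. The point $m=[0,\nu+e_i-\alpha]$ satisfies $v(m)\to1$, because $\alpha_i\ge1$. We apply (\ref{llt}) and (\ref{trunc}) at this $m$, with $R$ arbitrarily large. It follows that $v_c\to1$ locally in $\omega$-measure for all $c\le\nu+e_i$, and (\ref{corner}) makes the convergence locally uniform. Induction on $\nu$ finishes the proof. \eop

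\section{The Inequality for Mixed Difference Bodies}

\noindent{\it Proof of Theorem \ref{choice}:} Suppose that the theorem fails for some $d$. Then there is a sequence as in Section 4 for which $\log v$ is never affine on $\M$. We keep the notation of that section.

\medskip\noindent{\it Step 1: A weighted supporting function.} Put
\[
w(s)=1+\sum_{i=1}^d\frac{(s_i-a_i)^2}{a_i},\qquad
\eta=\min_{\ell}\max_{s\in\M}\frac{\log v(s)-\ell(s-a)}{w(s)},
\]
where $\ell$ ranges over the linear functions on $\R^d$. The minimum exists because $a$ is interior to the convex hull of $\M$. We dilate the bodies anew, keeping $v(a)=1$, so that it is attained at $\ell=0$. Then $\log v\le\eta w$, and $\eta>0$ by Lemma \ref{easy}.

Call $m\in\M$ a contact point if $\log v(m)=\eta w(m)$. The point $a$ lies in the convex hull of the contact points, since otherwise a small multiple of a separating linear function would lower the maximum. Thus
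\begin{equation}\label{conv}
a=\sum_{j=0}^d\tau_jm^j,\qquad\tau_j\ge0,\qquad\sum_{j=0}^d\tau_j=1,
\end{equation}
with contact points $m^0,\ldots,m^d$.

Let $m$ be a contact point and write $w(m)=1+r^2$ with $r\ge0$. Criticality, Jensen's inequality and Lemma \ref{conc} give
\begin{align*}
\eta(1+r^2)&\le\log U(a,m)\le\int\log\big(v(S)v(S')\big)\,d\QQ_m\le2\eta\int w(S)\,d\QQ_m\\
&\le2\eta\Big(1+\frac{r^2}4+\sum_{i=1}^d\frac{a_i+m_i}{4a_i}\Big)\le\eta\Big(2+d+\frac{r^2}2+\frac{\sqrt d\,r}2\Big).
\end{align*}
So $r$ is bounded in terms of $d$. In other words, the contact points $[x,c]$ have bounded $x$ and $c$.

By (\ref{conv}), the number $\sum_j\tau_j\log v(m^j)-\log v(a)$ does not change under dilations of the bodies. It is at least $\eta$, and by Theorem \ref{flat} it tends to zero. Hence $\eta\to0$.

\medskip\noindent{\it Step 2: Magnification.} Let $\psi=\eta^{-1}\log v$, so that $\psi\le w$ and $\psi(a)=0$. The function $\Phi(u)=(e^{\eta u}-1)/\eta$ is increasing, satisfies $\Phi(u)\ge u$, and tends to $u$ locally uniformly. Criticality gives
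\begin{equation}\label{crit}
\psi(m)\le\E_m\,\Phi\big(\psi(S)+\psi(S')\big).
\end{equation}
The integrand is at most $We^{\eta W}$, where $W=w(S)+w(S')$. By Hoeffding's inequality for sampling without replacement \cite{Ho},
\[
\PP_m\big(|S_i-(a_i+m_i)/2|\ge u\big)\le2e^{-2u^2/(a_i+m_i)}.
\]
Since $\eta\to0$, the positive part of the integrand in (\ref{crit}) is therefore bounded in $L^2(\PP_m)$, as long as $m=[x,c]$ with bounded $x$ and $c$.

We claim that $\psi([\,\cdot\,,k])$ is locally uniformly bounded for every $k\in\N^L$. The upper bound is $\psi\le w$. Suppose that $\psi(m)$ is bounded below for $m=[0,c]$. Then, by (\ref{crit}), the negative part of the integrand has bounded expectation. On a fixed cube of values of $y$ the term $\psi(S')$ is bounded above. So by (\ref{llt}), for each $k\le\alpha+c$, the set of $y$ in this cube with $\psi([y,k])<-M$ has $\omega$-measure less than $1/2$, if $M$ is a sufficiently large constant and $n$ is large. By (\ref{corner}), the claim holds for all $k\le\alpha+c$. Taking $c=\alpha,2\alpha,3\alpha,\ldots$ in turn proves it for all $k$.

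A locally bounded sequence of functions that are concave along coordinate lines is locally equi-Lipschitz. We may thus assume that $\psi([x,c])\to\Psi(x,c)$ locally uniformly, where $\Psi$ is continuous on $\R^H\times\N^L$. This limit is bounded above by a quadratic function, and $\Psi(0,\alpha)=0$. By (\ref{llt}), (\ref{crit}) and Fatou's lemma,
\begin{equation}\label{sub}
\Psi(x,c)\le2\,\E\,\Psi(x/2+Z,C),
\end{equation}
where $Z$ and $C$ are independent with distributions $\gamma$ and $\beta_{\alpha+c}$.

The contact points are bounded and $\psi\ge1$ at each of them. Passing to the limit in (\ref{conv}), we find that $(0,\alpha)$ is a convex combination of points at which $\Psi\ge1$. Therefore $\Psi$ is not affine.

\medskip\noindent{\it Step 3: The limit is affine.} Let $\nabla_i$ be the forward difference in $s_i$. Apply Lemma \ref{hodge} to $f$ at a point $s$ with $s_0\ge2$. There $|Q_{ij}|\le\sqrt{Q_{ii}Q_{jj}}<1$, and
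\[
-\nabla_i\nabla_j\log v(s)=-\log(1-Q_{ij})=\sum_{k\ge1}\frac{Q_{ij}^k}{k}.
\]
By Schur's product theorem, this matrix is positive semidefinite. Divide it by $\eta$ and multiply the rows and columns with index $i\in H$ by $\sqrt{a_i}$. Then integrate with respect to $\omega$ against a smooth function $\chi\ge0$ with compact support, sum by parts, and let $n\to\infty$. For every $c\in\N^L$ we find that
\begin{equation}\label{psd}
\big(-\langle\mathcal{D}_i\mathcal{D}_j\Psi(\cdot,c),\chi\rangle\big)_{i,j=1}^d\quad\mbox{is positive semidefinite.}
\end{equation}
Here $\mathcal{D}_i$ is the distributional derivative in $x_i$ for $i\in H$, and the forward difference in $c_i$ for $i\in L$. In particular, $\Psi$ is concave in the vector $x$ and concave in each $c_i$.

Iterating (\ref{sub}) $k$ times, starting from $(0,\alpha)$, gives
\[
0=\Psi(0,\alpha)\le2^k\,\E\,\Psi(X^k,C^k).
\]
Here $X^k$ is a nondegenerate centered Gaussian vector. The variable $C_i^k$ has mean $\alpha_i$ and takes each of the values $0,\ldots,(k+1)\alpha_i$ with positive probability. Moreover, $X^k$ and the $C_i^k$, $i\in L$, are independent.

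On the other hand, Jensen's inequality, applied to these variables one after another, gives $\E\,\Psi(X^k,C^k)\le\Psi(0,\alpha)$. So equality holds in the first application, whichever variable is taken first. As $k$ is arbitrary, $\Psi$ is affine in $x$ for every $c$, and affine in each $c_i$ when the other variables are fixed.

Thus the matrices (\ref{psd}) have zero diagonal, and so they vanish. It follows that $\Psi$ is affine on $\R^H\times\N^L$, which contradicts Step 2. \eop

\noindent{\it Proof of Theorem \ref{main}:} Let $n(d)$ be as in Theorem \ref{choice}. If the bodies are not all homothetic, choose $m$ with $U(a,m)<v(a)v(m)$. Lemma \ref{KM} then gives
\[
V(DK_0[a_0],\ldots,DK_d[a_d])<\binom{2n}{n}v(a).
\]
If they are homothetic, then the assertion, including its equality case, reduces to the Rogers--Shephard inequality (\ref{RS}). \eop

\section{Final Remarks}

The number of bodies was kept fixed in both passages to the limit. If the conclusion of Theorem \ref{choice} held for all $n>d$, then Lemma \ref{KM} would give (\ref{conj}) in full. We do not know whether it does.

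The choice $m=a$ cannot suffice in that generality. Consider the $n$ rectangles $[0,e_i]+[0,e_{i+1}]$, with indices modulo $n$ and each taken once. Mixed volumes of coordinate boxes are permanents divided by $n!$, and counting matchings gives
\[
n!\,v(a)=2,\qquad(n!)^2\binom{2n}{n}U(a,a)=4^n+2^{n+1}.
\]
Hence $U(a,a)>v(a)^2$ for $n\ge4$, and the same is true for nearby convex bodies.

One may also ask for the termwise refinement
\[
V(-K_1,\ldots,-K_j,K_{j+1},\ldots,K_n)\le\binom njV(K_1,\ldots,K_n)
\]
of (\ref{conj}) when the number of different bodies is bounded. Our proof does not give this, because Lemma \ref{conc} and (\ref{chain}) rely on the symmetry between the two factors of $\R^{2n}$, which a single term lacks.

\end{document}
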